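\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Hypersurfaces with noncompact automorphism group]{Projective hypersurfaces with noncompact automorphism group and quasi-homogeneous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we classify the compact $C^2$ hypersurfaces of $\rp n$ whose projective automorphism group is not compact. No convexity, curvature or cocompactness assumption is made.

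We show that such a hypersurface is a hyperplane, a nondegenerate quadric, or a member of one of two infinite-dimensional families of ruled tori in $\rp3$. The statement fails for $C^{1,1}$ hypersurfaces.

Using this we find all quasi-homogeneous projective domains with $C^2$ boundary, and we characterize the Hermitian quadrics of every signature in complex and quaternionic projective spaces.
\end{abstract}
\subjclass[2020]{53A20, 52A20, 57M50}
\keywords{quasi-homogeneous, divisible, quadric, projective automorphism group}
\maketitle

\section{Introduction}

A domain $\Omega\subset\rp n$ is quasi-homogeneous if the translates of some compact subset under its projective automorphism group $\Aut(\Omega)$ cover it. It is divisible if a discrete subgroup of $\Aut(\Omega)$ acts on it properly with compact quotient. A recurring theme in the study of these domains is that a large automorphism group is rarely compatible with a smooth boundary.

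The first results of this kind are due to Kuiper \cite{Ku} and Benz\'ecri \cite{B}. Jo \cite{J1} proved in every dimension that a strictly convex quasi-homogeneous domain with twice differentiable boundary is an ellipsoid. For discrete groups see also Benoist \cite{Bn} and Colbois and Verovic \cite{CV}. Soci\'e-M\'ethou \cite{SM} needs only that $\Aut(\Omega)$ is noncompact, provided the boundary has positive definite Hessian. Her result is a projective counterpart of the Wong--Rosay theorem \cite{W,R}. It has been localized to orbits accumulating at one strongly convex boundary point \cite{J2,Y,NT}.

Zimmer \cite[Corollary 1.8]{Z} removed the curvature assumption for domains which are bounded in an affine chart of a real, complex or quaternionic projective space. He showed that such a domain is a ball if it has $C^2$ boundary and an automorphism with eigenvalues of different absolute values.

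All these theorems characterize the ball. They say nothing about the other quadrics, which bound the pseudo-Riemannian space forms. There an orbit can accumulate along a whole subspace of the boundary, and there is no invariant distance. In this article we treat the general case. We show in Theorem \ref{main} that a compact $C^2$ hypersurface $\Sigma\subset\rp n$, $n\ge2$, has noncompact projective automorphism group if and only if it is one of the following:
\begin{enumerate}
\item[(i)] a hyperplane,
\item[(ii)] a nondegenerate quadric, of any signature,
\item[(iii)] a ruled torus in $\rp3$ of one of the two types in Example \ref{tori}.
\end{enumerate}
Each family in (iii) depends on an arbitrary function of one variable. So rigidity fails in $\rp3$, even for real analytic surfaces, and it holds in every other dimension. The regularity $C^2$ cannot be lowered to $C^{1,1}$.

In section \ref{app} we deduce that a quasi-homogeneous domain with $C^2$ boundary is an affine space or one side of a quadric. Hence a compact manifold which is a quotient of such a domain is a complete affine manifold or a pseudo-Riemannian space form. We also obtain the corresponding characterization of Hermitian quadrics.

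The proof starts from Benz\'ecri's idea, also used in \cite{J1}, of following a divergent sequence of automorphisms to a singular limit. The usual next step, magnifying the boundary to its osculating quadric, is not available here. The second fundamental form may be degenerate, and the tangent directions may be contracted at such different rates that the error in Taylor's formula dominates. In section \ref{lim} we use a parity argument in place of convexity, and we estimate the Hessian only along the most contracted tangent directions. This shows that $\Sigma$ is a quadric or is ruled in a special way. In section \ref{ruled} we recover the equation of a ruled $\Sigma$ from its second fundamental form along a single subspace.

We do not classify the nonconvex quasi-homogeneous domains whose boundary is only $C^1$. Nor do we settle the Markus conjecture for quotients of domains with rough boundary.

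\section{Preliminaries}

Let $V=\R^{n+1}$ with $n\geq2$. A \emph{hypersurface} is a nonempty compact embedded $C^2$ submanifold $\Sigma\subset\PP(V)$ of codimension one, without boundary. We assume it connected, except in Remark \ref{conn} where this assumption is removed. Its stabilizer in $\mathrm{PGL}(V)$ is denoted by $\Aut(\Sigma)$, and its preimage in $V\setminus\{0\}$ by $\hS$.

For $x\in\hS$ let $T_x\subset V$ be the tangent hyperplane of $\hS$, which contains $x$. Let $\nu(x)\in V^*$ be a covector with kernel $T_x$. It is determined up to a scalar, and the Gauss map $x\mapsto[\nu(x)]$ is $C^1$. If $\rho$ is a local defining function of $\hS$ with $d\rho(x)=\nu(x)$, the second fundamental form $\II_x$ is the restriction of $D^2\rho(x)$ to $T_x$. If $x+\varepsilon w\in\hS$ for all small $\varepsilon$, then $w\in T_x$ and $\II_x(w,w)=0$.

When $V$ is given as a direct sum, we identify the dual of a summand with the space of covectors vanishing on the other summands.

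We use two standard facts about lines. The number of points in which a transversal projective line meets $\Sigma$ has a parity independent of the line, and we call $\Sigma$ \emph{even} if this parity is even. By Sard's theorem, almost every line through a given point $p$ is transversal to $\Sigma$ away from $p$.

\begin{lemma}\label{cone}
Let $K$ be a proper subspace of $V$ and $0\ne v\in K$. If $v\in T_x$ for all $x\in\hS\setminus K$, then $\Sigma$ is a hyperplane.
\end{lemma}
{\bf Proof. } By continuity $v\in T_x$ on the closure of $\hS\setminus K$. Any other point $x$ of $\hS$ has a neighborhood in $\hS$ contained in $K$, so $T_x=K\ni v$. Thus the constant vector field $v$ is tangent to $\hS$, and $\Sigma$ is a union of projective lines through $[v]$. These lines lie in the tangent hyperplane at $[v]$. So $\Sigma$ is open and closed in that hyperplane. $\qquad\square$

\begin{lemma}\label{quad}
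Let $V=E\oplus Y\oplus E^*$ with $E\neq0$, and let $Q$ be a quadratic form on $E\oplus Y$. If $\hS$ contains
$$Z=\{(e,y,f)\mid e\ne0,\ \langle e,f\rangle=Q(e,y)\},$$
then $\Sigma$ is a nondegenerate quadric or a hyperplane.
\end{lemma}
{\bf Proof. } After adding a linear function of $(e,y)$ to $f$, we may assume $Q(e,y)=c(y)$. If $c$ is nondegenerate (we allow $Y=0$), then $\PP(Z)$ is dense in a nondegenerate quadric. This quadric is open and closed in $\Sigma$. If $\dim E=1$ and $c=0$, the same holds with a hyperplane.

In the remaining cases $Z$ spans $V$, and $c$ has a kernel vector $v\ne0$. Then $v+\varepsilon x\in Z$ for $x\in Z$ and $\varepsilon\ne0$. So $v\in\hS$ and $Z\subset T_v$, which is impossible. $\qquad\square$

\begin{example}\label{tori}
Let $V=E\oplus B$ with $E=B=\R^2$.

\emph{Type I.} Given a $C^2$ diffeomorphism $\phi:\PP(E)\to\PP(B)$, let $\Sigma_\phi$ be the union of the lines joining $p$ to $\phi(p)$. It is invariant under $(e,f)\mapsto(e,tf)$ for $t>0$.

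\emph{Type II.} Given a $C^2$ function $a$ on $E\setminus\{0\}$ with $a(te)=t^2a(e)$ for all $t\ne0$, let
$$\Sigma_a=\PP(B)\cup\{[e,f]\mid e\ne0,\ \langle e,f\rangle=a(e)\}.$$
It is invariant under $(e,f)\mapsto(e,f+tJe)$, where $J$ is the rotation by $\pi/2$.

Both sets are unions of pairwise disjoint lines spanned by $C^2$ vectors $p(\theta)$ and $q(\theta)$. With $e=(\cos\theta,\sin\theta)$, take $q=(e,0)$ and $p$ a lift of $\phi[e]$ for type I. Take $q=(e,a(e)e)$ and $p=(0,Je)$ for type II. Since $p,q,p',q'$ form a basis of $V$, both sets are embedded $C^2$ tori. They are quadrics only when $\phi$ is projective or $a$ is a quadratic form, respectively.
\end{example}

\section{$\Aut(\Sigma)$ and its limit projective transformations}\label{lim}

In this section $\Sigma$ is not a hyperplane, and $\gamma_m\in\Aut(\Sigma)$ is a sequence leaving every compact set. We lift it to $\mathrm{GL}(V)$ and take singular value decompositions. After passing to a subsequence and grouping the singular values with bounded ratios, we can write
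$$\gamma_m=(u'_m)^{-1}d_mu_m,\qquad u_m\to\mathrm{id},\qquad u_m'\to u'\in\mathrm{GL}(V).$$
Here $V=V_1\oplus\dots\oplus V_l$ is a fixed decomposition with $l\geq2$. The map $d_m$ multiplies $V_i$ by a positive number $\sigma_i=\sigma_i(m)$, and $\sigma_{i+1}/\sigma_i\to0$. The maps $\gamma_m/\sigma_1$ converge to a singular map with kernel and range
$$K=V_2\oplus\dots\oplus V_l,\qquad R=(u')^{-1}V_1 .$$

Put $\Sigma_m=u_m\Sigma$, $\Sigma_m'=u'_m\Sigma$ and $\Sigma'=u'\Sigma$. Then
$$d_m\Sigma_m=\Sigma'_m,\qquad \Sigma_m\to\Sigma,\qquad\Sigma'_m\to\Sigma',$$
with convergence in the $C^2$ sense. We write $\nu'$ for the conormal of $\Sigma'$, and $x_i$ for the component of $x$ in $V_i$. The situation is unchanged if we exchange $\Sigma$ with $\Sigma'$, replace $d_m$ by $d_m^{-1}$ and reverse the order of the $V_i$. We refer to this as \emph{symmetry}.

Let
$$U=\{x\in\hS\mid x_1\ne0,\ \nu(x)|_{V_l}\ne0\}.$$
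This open subset of $\hS$ is nonempty by Lemma \ref{cone}.

\begin{lemma}\label{first}
Let $x\in U$ and $v,w\in V_l$, with $\nu(x)(v)\ne0$ and $\nu(x)(w)=0$. Then
\begin{enumerate}
\item[\rm(i)] $x_1\in\hS'$, and $\nu'(x_1)$ is a multiple of the $V_l^*$-component of $\nu(x)$;
\item[\rm(ii)] $x$ is the only point at which $x+\R v$ meets $\hS$ transversally;
\item[\rm(iii)] $x+w\in\hS$.
\end{enumerate}
\end{lemma}
{\bf Proof. } (i) The points $z_m=\sigma_1^{-1}d_mu_mx\in\hS'_m$ converge to $x_1$. Their conormals $\sigma_l\,\nu(x)\circ u_m^{-1}\circ d_m^{-1}$ converge to the $V_l^*$-component of $\nu(x)$, which is nonzero.

(ii) By (i), in a fixed neighborhood of $x_1$ each $\hS'_m$ with $m$ large is a graph in the direction $v$. Suppose $x+\R v$ had two transversal intersections with $\hS$. Then it would meet $\hS_m$ in two distinct points which stay bounded. Their images under $\sigma_1^{-1}d_m$ tend to $x_1$ and differ by a multiple of $v$, a contradiction.

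(iii) By (i), the slopes of these graphs in the direction $w$ tend to zero at points tending to $x_1$. So there are $t_m\to0$ with $z_m+(\sigma_l/\sigma_1)(w+t_mv)\in\hS'_m$. Hence $u_mx+w+t_mv\in\hS_m$, and we pass to the limit. $\qquad\square$

The next proposition is our substitute for convexity.

\begin{proposition}\label{even}
The image of $U$ in $V/V_l$ is open and dense. Moreover
\begin{enumerate}
\item[\rm(i)] $\PP(V_1)\subset\Sigma'$, and $\nu'(e)\in V_l^*$ for all nonzero $e\in V_1$;
\item[\rm(ii)] $\PP(V_l)\subset\Sigma$, and $\nu(f)\in V_1^*$ for all nonzero $f\in V_l$.
\end{enumerate}
\end{proposition}
{\bf Proof. } The projection $U\to V/V_l$ is a submersion, so its image is open. By Lemma \ref{first} (i), the assertion (i) holds on a nonempty open subset of $V_1$. By symmetry there is a nonempty open set $O\subset V_l$ such that $v\in\hS$ and $\nu(v)\in V_1^*$ for all $v\in O$.

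Choose $x\in U$ and $v\in O$ with $\nu(x)(v)\ne0$. Projection from $[v]$ is a local diffeomorphism of $\Sigma$ at $[x]$. So after moving $x$ slightly we may assume that the line through $[x]$ and $[v]$ is everywhere transversal to $\Sigma$. By Lemma \ref{first} (ii) it meets $\Sigma$ exactly in $[x]$ and $[v]$. Therefore $\Sigma$ is even.

For almost every $z\in V$ we have $z_1\ne0$, and the line through $[z]$ and $[v]$ is everywhere transversal to $\Sigma$. Since $\Sigma$ is even, this line has a second intersection point $[z+tv]$. Transversality gives $z+tv\in U$. This proves the density. Now (i) follows from Lemma \ref{first} (i) by continuity, and (ii) by symmetry. $\qquad\square$

\begin{definition}\label{defruled}
Let $V=E\oplus Y\oplus B$ with $\dim E=\dim B=k\ge2$. We say that $\Sigma$ is \emph{ruled along} $B$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $\PP(B)\subset\Sigma$, and the Gauss map sends $\PP(B)$ to $\PP(E^*)$. This map is a projective isomorphism if $k\geq3$, and a $C^1$ diffeomorphism if $k=2$.
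\item[(ii)] For a dense set of $(e,y)\in E\oplus Y$ with $e\ne0$, there is a point $x=(e,y,f_0)$ with $x+e^\perp\subset\hS$.
\end{enumerate}
Here $e^\perp$ is the hyperplane of $B$ consisting of $0$ and all $f$ with $\nu(f)(e)=0$.
\end{definition}

\begin{proposition}\label{nonprox}
If $V_1$ or $V_l$ has dimension at least two, then the two dimensions are equal and $\Sigma$ is ruled along $V_l$.
\end{proposition}
{\bf Proof. } We claim that for nonzero $e\in V_1$ and $f\in V_l$,
\begin{equation}\label{incidence}
\nu'(e)(f)=0\iff\nu(f)(e)=0.
\end{equation}
Suppose $\nu'(e)(f)=0$ and $e=x_1$ with $x\in U$. By Lemma \ref{first}, $x+\R f\subset\hS$. So $f+\varepsilon x\in\hS$ for all $\varepsilon$, and $\nu(f)(e)=\nu(f)(x)=0$. Such $e$ are dense, and $V_l\cap\ker\nu'(e)$ depends continuously on $e$. This gives one implication for all $e$, and symmetry gives the other. In particular both dimensions are at least two.

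The map $\nu:\PP(V_l)\to\PP(V_1^*)$ is injective. Indeed, suppose that independent vectors $f,f'$ have the same image. By \eqref{incidence}, every nonzero $f''$ in their span has that image too. For each $e$, the covector $\nu'(e)$ kills some such $f''$. Hence $\nu(f)(e)=0$ for all $e$, which is absurd.

By symmetry $\nu'$ is injective as well. By invariance of domain, $\dim V_1=\dim V_l=k$ and both maps are homeomorphisms. By \eqref{incidence}, $\nu^{-1}$ takes hyperplanes to hyperplanes, and hence lines to lines. If $k\geq3$, it is projective by the fundamental theorem of projective geometry. If $k=2$, then \eqref{incidence} says that the $C^1$ maps $[f]\mapsto V_1\cap\ker\nu(f)$ and $[e]\mapsto V_l\cap\ker\nu'(e)$ are mutually inverse.

This proves condition (i) with $E=V_1$, $B=V_l$ and $Y$ the sum of the other $V_i$. Condition (ii) follows from Lemma \ref{first} (iii) and Proposition \ref{even}. $\qquad\square$

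\begin{proposition}\label{prox}
Suppose $\dim V_1=\dim V_l=1$. Then either $\Sigma$ is a nondegenerate quadric, or it is ruled along a subspace on which its Gauss map is projective.
\end{proposition}
{\bf Proof. } We have $l\ge3$ since $n\geq2$. Symmetry inverts the ratio $\sigma_2\sigma_{l-1}/(\sigma_1\sigma_l)$, and $\Sigma'$ is projectively equivalent to $\Sigma$. So we may assume that this ratio has a finite limit $r\ge0$. We normalize $\sigma_1=1$ and work in the affine chart $x_1=1$, with coordinates $z\in V_2\oplus\dots\oplus V_{l-1}$ and $t\in V_l=\R$.

By Proposition \ref{even}, near the origin $\Sigma'$ is a graph $t=\varphi(z)$. Likewise $\Sigma'_m$ is a graph $t=\varphi_m(z)$, and $\varphi_m\to\varphi$ in $C^2$. The maps $d_m$ contract the chart to the origin. Put
$$P_m(z)=\sigma_l^{-1}\varphi_m(d_mz).$$
On any bounded subset of the chart, $\Sigma_m$ coincides with the graph of $P_m$ for large $m$. For $v\in V_{l-1}$ and any $w$,
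$$D^2P_m(z)(v,w)=\frac{\sigma_{l-1}}{\sigma_l}D^2\varphi_m(d_mz)(v,d_mw)\longrightarrow r\,D^2\varphi(0)(v,w_2),$$
uniformly for bounded $z$. At a point $(z^0,t^0)$ of $U$ the hypersurface $\Sigma$ is transversal to the $t$-direction. So $P_m(z^0)$ and $dP_m(z^0)$ converge. Integrating, we find a linear form $\lambda$ and a bilinear form $\beta$ such that
\begin{equation}\label{deriv}
\partial_vP_m(z)\longrightarrow\lambda(v)+\beta(z_2,v)\qquad(v\in V_{l-1}),
\end{equation}
again uniformly for bounded $z$.

If $l=3$, this controls all the first derivatives. So $P_m$ converges to a polynomial of degree at most two whose graph lies in $\Sigma$. By Lemma \ref{quad}, $\Sigma$ is a nondegenerate quadric.

Suppose $l\geq4$. Adding $v\in V_{l-1}$ to $z$ does not change $z_2$. So \eqref{deriv} shows that $(z,t)\in\Sigma$ implies $(z+v,\,t+\lambda(v)+\beta(z_2,v))\in\Sigma$. Put $B=V_{l-1}\oplus V_l$, and for $x\in V$ and $f=(v,t)\in B$ define
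$$b(x,f)=x_1\,(t-\lambda(v))-\beta(x_2,v).$$
This bilinear form vanishes for $x\in B$. We have shown that
\begin{equation}\label{slide}
x\in\hS,\quad x_1\ne0,\quad b(x,f)=0\quad\Longrightarrow\quad x+\R f\subset\hS.
\end{equation}
By Lemma \ref{cone}, $b(\cdot,f)\neq0$ whenever $f\ne0$. So we can choose a decomposition $V=E\oplus Y\oplus B$ for which $f\mapsto b(\cdot,f)$ is an isomorphism $B\to E^*$.

It remains to show that each nonzero $f\in B$ lies in $\hS$ and has conormal $b(\cdot,f)$. Condition (ii) then follows from \eqref{slide} and Proposition \ref{even}.

Take $x$ with $b(x,f)=0$ and $b(x,\cdot)\ne0$. Since $\dim B\geq2$, such $x$ are dense in $\ker b(\cdot,f)$. Choose $x^j\in U$ converging to $x$ modulo $B$, and then $f^j\to f$ in $B$ with $b(x^j,f^j)=0$. By \eqref{slide}, $f^j\in\hS$ and $x^j\in T_{f^j}$. In particular $f\in\hS$. As $f$ was arbitrary, $\PP(B)\subset\Sigma$, and so $B\subset T_{f^j}$. We can therefore pass to the limit modulo $B$ and get $x\in T_f$. $\qquad\square$

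\section{Hypersurfaces ruled along a subspace}\label{ruled}

No automorphisms are used in this section. Its aim is to prove the following.

\begin{theorem}\label{thmruled}
Let $\Sigma$ be ruled along $B$. Then either $\Sigma$ is a nondegenerate quadric, or $k=2$, $Y=0$ and
$$\Sigma=\PP(B)\cup\{[e,f]\mid e\ne0,\ g(e)(f)=a(e)\}.$$
Here $g:E\setminus\{0\}\to B^*$ and $a:E\setminus\{0\}\to\R$ are $C^2$ and homogeneous of degrees one and two, and $\ker g(e)=e^\perp$.
\end{theorem}

Homogeneity always refers to all nonzero real scalars. The proof rests on one observation. If $x$ is as in Definition \ref{defruled} (ii), then $f+\varepsilon x\in\hS$ for all nonzero $f\in e^\perp$, and so
\begin{equation}\label{null}
\II_f(x,x)=0\qquad\text{for all nonzero }f\in e^\perp .
\end{equation}
Also, if $\nu$ is a local $C^1$ choice of conormal along $B$, then
\begin{equation}\label{mixed}
\II_f(x,f')=(\partial_{f'}\nu)(e)\qquad\text{for }x=(e,y,f_0)\in T_f,\ f'\in B.
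\end{equation}

\subsection{The case $k\ge3$}
Identify $B$ with $E^*$ so that $\nu(f)=f$. By \eqref{mixed},
$$\II_f(x,x)=2\langle e,f_0\rangle-2Q_f(e,y)\qquad\text{for }x=(e,y,f_0)\in T_f,$$
where $Q_f$ is a quadratic form on $\ker f\oplus Y$ depending continuously on $f$.

By \eqref{null}, for a dense set of $(e,y)$ the number $Q_f(e,y)$ does not depend on $f\in e^\perp\setminus\{0\}$. By continuity this holds whenever $e\ne0$. It also holds for $e=0$, because any two $f$ have a common nonzero kernel vector, which we can scale to zero.

So the $Q_f$ are the restrictions of one function $Q$ on $E\oplus Y$. Since $k\ge3$, every two-dimensional subspace lies in some $\ker f\oplus Y$. Thus $Q$ is quadratic on every such subspace, and by the parallelogram law it is a quadratic form.

By \eqref{null}, the affine spaces $x+e^\perp$ of Definition \ref{defruled} (ii) are given by $\langle e,f\rangle=Q(e,y)$. Their union is therefore dense in the set $Z$ of Lemma \ref{quad}. The Gauss map of $\Sigma$ is not constant, so $\Sigma$ is a nondegenerate quadric.

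\subsection{The case $k=2$}

\begin{lemma}\label{eqn}
The cone $\hS$ contains the set $Z$ of solutions $(e,y,f)$, $e\neq0$, of an equation
\begin{equation}\label{E}
g(e)(f)=a(e)+b(e)(y)+c(e)(y).
\end{equation}
Here $g(e)\in B^*$ has kernel $e^\perp$, $b(e)$ is a linear form on $Y$, and $c(e)$ is a quadratic form on $Y$. The maps $g,a,b,c$ are $C^2$ on $E\setminus\{0\}$ and homogeneous of degrees $1,2,1,0$.
\end{lemma}
{\bf Proof. } Let $f$ span $e^\perp$. The Gauss map is an immersion on $\PP(B)$. So the right side of \eqref{mixed}, as a function of $f'$, is a nonzero linear form with kernel $e^\perp$. Hence the equation $\II_f(x,x)=0$ for $x$ over $e$ has the form \eqref{E}.

The homeomorphism $[e]\mapsto e^\perp$ lifts to an odd map between unit circles. So we may normalize $g$ to be continuous and homogeneous of degree one, with $|g(e)|=|e|$. Then $a,b,c$ are continuous, and they have the stated degrees because $Z$ is a cone.

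Over each $(e,y)$ the set $Z$ is an affine line parallel to $e^\perp$. By \eqref{null} this line lies in $\hS$ for a dense set of $(e,y)$, and hence for all. By invariance of domain, $Z$ is open in $\hS$.

Let $x=(e,y,f_0)\in Z$ and $f'\in B\setminus e^\perp$. For a defining function $\rho$ near $f$,
$$d\rho(f+\varepsilon x)(f')=\varepsilon\,\II_f(x,f')+o(\varepsilon),$$
which is nonzero for small $\varepsilon\neq0$. So for large $t$, near $x+tf$ the set $Z$ is a $C^2$ graph in the direction $f'$. Using two values of $t$, we see that the affine line over $(e,y)$ depends in a $C^2$ way on $(e,y)$. Thus $g,a,b,c$ are $C^2$. $\qquad\square$

If $Y=0$, then $\PP(Z)\cup\PP(B)$ is the union of a continuous circle of disjoint projective lines. It is a closed topological surface contained in $\Sigma$, so it equals $\Sigma$. This is the second alternative of Theorem \ref{thmruled}. From now on we assume $Y\ne0$.

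\begin{lemma}
Equation \eqref{E} can be rescaled so that $g$ is a linear isomorphism and $c$ is a nonzero quadratic form independent of $e$.
\end{lemma}
{\bf Proof. } Suppose first that $c$ vanishes identically. Given $(y,f)\ne0$, the odd function $g(e)(f)-b(e)(y)$ has a zero $e$ on the unit circle. Choose $f_1$ with $g(e)(f_1)=a(e)$. Then $(\varepsilon e,y,f+\varepsilon f_1)\in Z$. Letting $\varepsilon\to0$ we get $\PP(Y\oplus B)\subset\Sigma$. The Gauss map then gives a continuous map $\PP(Y\oplus B)\to\PP(E^*)$ which is a homeomorphism on the circle $\PP(B)$. This is impossible, since $\PP(Y\oplus B)$ has finite fundamental group.

Now fix any $y$ for which the open cone $C=\{e\ne0\mid c(e)(y)\ne0\}$ is nonempty, and put $G(e)=g(e)/c(e)(y)$ on $C$. Let $f\neq0$. If $G(e)(f)=1$, then by \eqref{E} there are $s_\varepsilon\to1$ with $(\varepsilon^2e,\varepsilon y,s_\varepsilon f)\in Z$. We divide this vector by $s_\varepsilon$ and apply Taylor's formula to a defining function at $f$. The terms of order $\varepsilon^2$ give
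$$\nu(f)(e)=-\tfrac12\,\II_f(y,y).$$
The left side is nonzero, since $f\notin e^\perp$, and the right side does not depend on $e$. By homogeneity and continuity, $G(e)(f)$ is a constant multiple of $\nu(f)(e)$ on $C$.

This holds for every $f$, so $G$ is the restriction of a linear map $E\to B^*$. Since $|g(e)|=|e|$, it follows that $|c(e)(y)|$ is bounded below on $C$. Thus $C$ is closed in the connected set $E\setminus\{0\}$, and equals it.

We divide \eqref{E} by $c(e)(y)$, so that $g$ becomes a linear isomorphism. For any other $y'$, the same argument shows that either $c(\cdot)(y')$ vanishes identically or $g(e)/c(e)(y')$ is linear in $e$. In both cases $c(e)(y')$ is independent of $e$. $\qquad\square$

{\bf End of the proof of Theorem \ref{thmruled}. } Identify $B$ with $E^*$ by means of $g$. By Lemma \ref{quad}, it suffices to show that $b$ is linear and $a$ is quadratic in $e$.

Fix $y$ with $c(y)\ne0$ and write $b_y(e)=b(e)(y)$. Let $\tau\in E$ be any nonzero vector. Choose $f$ and $e_0$ with $\langle\tau,f\rangle=0$ and $\langle e_0,f\rangle=1$. Near $f$, the points $(s\tau+ue_0,\eta y,f)$ of $\hS$ form a $C^2$ graph $u=\psi(s,\eta)$.

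Put $h_\varepsilon=b_y+\varepsilon a$. For bounded $s$ and small $\varepsilon$, the equation
$$u=c(y)+\varepsilon\,h_\varepsilon(s\tau+ue_0)$$
has a $C^2$ solution $u=u_\varepsilon(s)$ close to $c(y)$. With $e=s\tau+u_\varepsilon(s)e_0$, it says that $(\varepsilon^2e,\varepsilon y,f)\in Z$. Hence $\varepsilon^2u_\varepsilon(s)=\psi(\varepsilon^2s,\varepsilon)$, and
\begin{equation}\label{c1}
u_\varepsilon''(s)=\varepsilon^2\bigl(\psi_{ss}(0,0)+o(1)\bigr).
\end{equation}
On the other hand, differentiating the equation gives $u_\varepsilon'=O(\varepsilon)$ and
\begin{equation}\label{c2}
(1+O(\varepsilon))\,u''_\varepsilon=\varepsilon\,D^2h_\varepsilon(e)(\tau+u_\varepsilon'e_0,\ \tau+u_\varepsilon'e_0).
\end{equation}

Comparing the terms of order $\varepsilon$, we get $D^2b_y(\tau,\tau)=0$ along the line $\R\tau+c(y)e_0$. By homogeneity and continuity this holds on all of $E\setminus\{0\}$. Since $\tau$ is arbitrary, $b_y$ is linear. The vectors $y$ with $c(y)\neq0$ are dense, so $b$ is linear.

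Now $D^2h_\varepsilon=\varepsilon D^2a$. So \eqref{c1} and \eqref{c2} give $D^2a(\tau,\tau)=\psi_{ss}(0,0)$ along the same line, and hence everywhere. Thus $D^2a$ is constant and $a$ is a quadratic form. $\qquad\square$

\section{The classification}

We first describe the lines on a surface $\Sigma\subset\rp3$ given by the second alternative of Theorem \ref{thmruled}. The plane $\PP(\R e\oplus B)$ meets $\Sigma$ in $\PP(B)$ and one further line. We call this line a \emph{ruling}. It crosses $\PP(B)$ at $e^\perp$, and $\Sigma$ is the disjoint union of the rulings. A line of $\Sigma$ which is neither a ruling nor $\PP(B)$ must be skew to $\PP(B)$, and then it meets every ruling.

\begin{theorem}\label{main}
Let $\Sigma\subset\rp n$, $n\ge2$, be a compact $C^2$ hypersurface. Then $\Aut(\Sigma)$ is noncompact if and only if $\Sigma$ is projectively equivalent to one of the following:
\begin{enumerate}
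\item[\rm(i)] a hyperplane,
\item[\rm(ii)] a nondegenerate quadric,
\item[\rm(iii)] a torus $\Sigma_\phi$ or $\Sigma_a$ of Example \ref{tori}, with $n=3$.
\end{enumerate}
\end{theorem}
{\bf Proof. } All these hypersurfaces have noncompact automorphism group. Conversely, suppose that $\Aut(\Sigma)$ is noncompact and that (i) and (ii) fail. By Propositions \ref{nonprox} and \ref{prox}, $\Sigma$ is ruled along some $B$. So it is given by the second alternative of Theorem \ref{thmruled}.

If $[e]\mapsto e^\perp$ is projective, we can take $g$ linear, and $\Sigma$ is of type II. This covers the case of Proposition \ref{prox}. If $\Sigma$ contains a line skew to $\PP(B)$, we take that line as $\PP(E)$. Then $a=0$ and $\Sigma$ is of type I.

It remains to treat the case of Proposition \ref{nonprox} when no line of $\Sigma$ is skew to $\PP(B)$. Here $l=2$ and $K=B$. The line $\PP(B)$ is the only line of $\Sigma$ meeting infinitely many others. So $\Aut(\Sigma)$ preserves it and commutes with the continuous retraction $\pi:\Sigma\to\PP(B)$ along the rulings. By symmetry $\Sigma$ is also ruled along $R$, so $R=B$.

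Thus $\gamma_m/\sigma_1$ converges to a map $(e,f)\mapsto Ae$, where $A:E\to B$ is an isomorphism. For $x=(e,f)\in\hS$ with $e\ne0$,
$$\gamma_m(e^\perp)=\pi(\gamma_m[x])\longrightarrow[Ae].$$
So the projective maps $\gamma_m|_{\PP(B)}$ converge pointwise to the homeomorphism $e^\perp\mapsto[Ae]$. A projective map of a line depends continuously on the images of three points, so this limit is projective. Hence $[e]\mapsto e^\perp$ is projective and $\Sigma$ is of type II. $\qquad\square$

\begin{remark}\label{conn}
Connectedness need not be assumed. A subgroup of finite index in $\Aut(\Sigma)$ preserves each component. For a divergent sequence in this subgroup, Proposition \ref{even} shows that every component other than a hyperplane contains $\PP(R)$. So there is at most one such component, and there is at most one hyperplane. If both occurred, the subgroup would be a group of affine maps preserving a compact hypersurface of $\R^n$, and would be compact.
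\end{remark}

\begin{example}
The theorem fails in class $C^{1,1}$, as is already known from \cite{Z}. For a simple example let $n\geq3$, and let $h\ne0$ be a smooth function with compact support on $\R^{n-2}$. The graph
$$t=s^2+|y|^2+h(y)$$
is invariant under $(s,y,t)\mapsto(s+r,\,y,\,t+2rs+r^2)$ and is not contained in a quadric. Near its only point at infinity it has the equation $w=s^2+|y|^2+w^2h(y/w)$. The last term is $C^{1,1}$, with zero differential at the origin.
\end{example}

\section{Quasi-homogeneous domains and compact manifolds}\label{app}

We say that a domain $\Omega\subset\rp n$ has \emph{$C^2$ boundary} if $\partial\Omega$ is a nonempty compact $C^2$ submanifold of codimension one. Then $\Omega$ is a component of the complement of $\partial\Omega$.

\begin{theorem}\label{qh}
Let $\Omega\subset\rp n$, $n\geq2$, be a quasi-homogeneous domain with $C^2$ boundary. Then $\Omega$ is the complement of a hyperplane, or $\Omega=\{[x]\mid q(x)<0\}$ for a nondegenerate indefinite quadratic form $q$. In particular $\Omega$ is homogeneous.
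\end{theorem}
{\bf Proof. } The group $\Aut(\Omega)$ is noncompact, so Theorem \ref{main} applies to $\Sigma=\partial\Omega$. We must exclude the case that $\Sigma$ is a torus of type I or II and not a quadric.

In that case the lines of $\Sigma$ other than the rulings meet all the rulings, and so are pairwise skew. There are at most two of them, since the lines meeting three skew lines sweep out a quadric. Choose $p\in\Sigma$ outside these exceptional lines. By quasi-homogeneity there are $\gamma_m\in\Aut(\Omega)$ and $x_m\to x\in\Omega$ with $\gamma_mx_m\to p$. The sequence $\gamma_m$ diverges.

If Proposition \ref{nonprox} applied to it, then $\PP(K)$ and $\PP(R)$ would be lines of $\Sigma$ meeting infinitely many others. So they would be exceptional lines. Since $x\notin\PP(K)$, we would get $p\in\PP(R)$, a contradiction. Hence Proposition \ref{prox} applies, and $\Sigma=\Sigma_a$ with $a$ not quadratic.

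A line of $\Sigma_a$ skew to $\PP(B)$ would make $a$ quadratic. So each automorphism $\gamma$ preserves $B$, and has a lift
$$\gamma(e,f)=(\alpha e,\ \beta f+Ne),\qquad|\det\alpha|=1.$$
Since $\gamma$ permutes the rulings, $\langle\alpha e,\beta f\rangle=\chi\langle e,f\rangle$ for some $\chi\ne0$. Put $F(e,f)=\langle e,f\rangle-a(e)$. The function $F\circ\gamma-\chi F$ depends only on $e$ and vanishes on $\hS$, so it is zero. In particular $a\circ\alpha-\chi a$ is a quadratic form.

We claim that the maps $\alpha$ form a bounded group. Suppose that a sequence $\alpha_m$ diverges. Let $e_m$ be a unit vector along the long axis of the image of the unit disc under $\alpha_m$, and let $q_m=\frac12D^2a(e_m)$. By Euler's identity, $a-q_m$ vanishes to second order along $\R e_m$. After passing to a subsequence, for every $e$ outside one line the vector $\alpha_me$ tends to infinity while its distance from $\R e_m$ tends to zero. Since $D^2a$ is bounded, $(a-q_m)(\alpha_me)\to0$.

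Thus $\chi_ma$ differs from a quadratic form by a function tending to zero off a line. As $a$ is not quadratic, this forces $\chi_m\to0$. The same argument for the inverses gives $\chi_m^{-1}\to0$ along a further subsequence, which is absurd.

So the maps $\alpha$ preserve a Euclidean norm on $E$. They act isometrically on the continuous functions on its unit circle modulo quadratic forms. The class of $a$ is nonzero, so $|\chi|=1$. Now $|F(e,f)|/|e|^2$ is an invariant continuous positive function on $\Omega$, and it tends to zero at the points of $\Sigma\setminus\PP(B)$. This contradicts quasi-homogeneity. $\qquad\square$

The automorphisms of $\{q<0\}$ are isometries of its standard complete pseudo-Riemannian metric of curvature $-1$. So we get the following.

\begin{corollary}
Let $M=\Omega/\Gamma$ be a compact projective manifold, where $\Omega\subset\rp n$, $n\geq2$, has $C^2$ boundary. Then $M$ is a complete affine manifold or a complete pseudo-Riemannian (possibly Riemannian) manifold of constant curvature $-1$.
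\end{corollary}

The next corollary is a counterpart, without convexity, of Jo's characterization of the paraboloid \cite{J1}.

\begin{corollary}
Let $\Omega\subset\R^n$, $n\geq2$, be quasi-homogeneous under its affine automorphism group, with $C^2$ boundary in $\rp n$. Then $\Omega$ is $\R^n$ or an elliptic paraboloid. If $\Omega$ is divisible by an affine group, then $\Omega=\R^n$.
\end{corollary}
{\bf Proof. } If $\{q<0\}$ misses a hyperplane, then $q$ has signature $(n,1)$. So a proper $\Omega$ is a bounded ellipsoid or a paraboloid. The former has compact affine automorphism group. The latter is not divisible, since by Vey's theorem \cite{V} a divisible convex affine domain containing no complete line is a cone. $\qquad\square$

Finally we turn to the other projective spaces, where no exceptional hypersurfaces occur.

\begin{theorem}
Let $\mathbb K=\mathbb C$ and $n\ge2$, or $\mathbb K=\mathbb H$ and $n\geq1$. Let $S\subset\mathbb{KP}^n$ be a compact real $C^2$ hypersurface whose stabilizer in $\mathrm{PGL}(n+1,\mathbb K)$ is noncompact. Then $S$ is the zero set of a nondegenerate Hermitian form.
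\end{theorem}
{\bf Proof. } Let $\Sigma$ be the preimage of $S$ in the real projective space of $\mathbb K^{n+1}$. This projective space has dimension at least five. The hypersurface $\Sigma$ is compact and $C^2$, has noncompact automorphism group, and is invariant under the unit scalars. No real hyperplane has this invariance. So by Theorem \ref{main}, $\Sigma$ is the zero set of a nondegenerate real quadratic form $q$.

The unit scalars preserve $q$ up to a factor. They form a compact connected group, so they preserve $q$. Hence $q(x)=h(x,x)$ for a Hermitian form $h$. $\qquad\square$

In particular, in these spaces and in $\rp n$ with $n\ge2$, a domain with $C^2$ boundary which is bounded in an affine chart is a ball as soon as its automorphism group is noncompact. So the assumption on eigenvalues in \cite[Corollary 1.8]{Z} can be replaced by noncompactness.

\end{document}
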